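\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[High dimensional first passage percolation in all directions]{The time constant of high dimensional first passage percolation in all directions, with a sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Tang proved that the time constant of first passage percolation on $\Z^d$ satisfies $\mu_d(e_1)\sim \log d/(2ad)$ when the weights have finite mean and $F(t)/t=a+O(1/|\log t|)$ near zero. We determine the time constant in every direction, up to a relative error of exact order $d^{-2}$. For an explicit norm $\nu_d$, obtained by counting non-backtracking paths, we show that
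\[
(1+cd^{-2})\,\nu_d(x)\le \mu_d(x)\le (1+Cd^{-2})\,\nu_d(x)\qquad\text{for all }x\in\R^d .
\]
No moment is assumed. We only need a doubling condition on $F$ at zero, which holds for instance when $F(t)\asymp t^\alpha$ for some $\alpha>0$. In the setting of Auffinger and Tang, it follows that $2ad\,\mu_d(e_1)=\log d-\log\log d+O(1)$.
\end{abstract}

\section{Introduction}

Give the nearest-neighbor edges of $\Z^d$ independent non-negative weights $(\tau_e)$ with distribution function $F$. The passage time $T(\gamma)$ of a path is the sum of its weights, and $T(x,y)$ is the infimum of $T(\gamma)$ over paths from $x$ to $y$. For every $F$ there is a seminorm $\mu_d$ on $\R^d$, the \emph{time constant}, such that
\[
T(0,nx)/n\to\mu_d(x)\quad\text{in probability, for all }x\in\Z^d;
\]
see \cite{CD81,Kes86,CT16}. If the weights have finite mean, the convergence also holds a.s.\ and in $L^1$. The unit ball of $\mu_d$ is the limit shape.

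We are interested in $\mu_d$ for fixed $F$ and large $d$. Kesten \cite{Kes86} found the order of magnitude along the axis and the diagonal, and Dhar \cite{Dhar88} obtained the leading term along the axis for Exponential weights. Auffinger and Tang \cite{AT25}, correcting the proof in \cite{AT16}, showed that
\begin{equation}\label{eq:AT}
\mu_d(e_1)\sim\frac{\log d}{2ad}
\end{equation}
if $\E\tau_e<\infty$ and, for some $a\in(0,\infty)$,
\begin{equation}\label{eq:AThyp}
F(t)/t=a+O(1/|\log t|)\quad\text{as }t\to0 .
\end{equation}
Martinsson \cite{Mar18} observed that stochastic comparison allows one to replace \eqref{eq:AThyp} by $F(t)/t\to a$. He also found the limit of $\mu_d(1,\dots,1)$, matching a lower bound from \cite{Dhar86,CEG11,AT16}. All of these asymptotic results are of first order, and they concern two particular directions.

Our only assumption is that there are $A,B>1$ and $\epsilon_0>0$ with
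\begin{equation}\label{eq:H}
0<2F(t)\le F(At)\le BF(t)\qquad\text{for all }0<t\le\epsilon_0 .
\end{equation}
This holds if $F(t)\asymp t^\alpha$ for some $\alpha>0$, or if $F$ is regularly varying at zero with positive index. It forces $F(0)=0$, and it places no condition on the upper tail.

Let $\phi(\theta)=\E e^{-\theta\tau_e}$. For $\lambda\in\R^d$, let $\Theta(\lambda)$ be the unique $\theta>0$ such that
\begin{equation}\label{eq:Theta}
\frac1{\phi(\theta)}+(2d-1)\phi(\theta)=2\sum_{i=1}^d\cosh\lambda_i
\quad\text{and}\quad \phi(\theta)\le\frac1{2d-1},
\end{equation}
and set
\begin{equation}\label{eq:nu}
\nu_d(x)=\sup_{\lambda\in\R^d}\frac{\lambda\cdot x}{\Theta(\lambda)} .
\end{equation}
This is the first moment bound for $\mu_d$ that comes from summing over \emph{non-backtracking} paths, that is, paths in which no step reverses the preceding one. Our main result identifies the order of its error, uniformly in the direction.

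\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. There are $c,C,d_0>0$, depending only on $F$, such that for all $d\ge d_0$ and all $x\in\R^d$,
\[
\Big(1+\frac c{d^2}\Big)\nu_d(x)\le\mu_d(x)\le\Big(1+\frac C{d^2}\Big)\nu_d(x).
\]
\end{theorem}

The formula \eqref{eq:nu} can be expanded in any direction. We do this along the axis. Define $\theta_d$ by $\phi(\theta_d)=1/(2d-1)$, and put $\kappa(\theta)=-\theta\phi'(\theta)/\phi(\theta)$. Under \eqref{eq:H}, $\kappa(\theta_d)$ stays bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm:axis}
Assume \eqref{eq:H}. Then, as $d\to\infty$,
\[
\theta_d\,\mu_d(e_1)=\log d-\log\log d+\log\big(2\kappa(\theta_d)\big)-1+o(1).
\]
\end{theorem}

\begin{corollary}\label{cor}
The following hold as $d\to\infty$, with no moment assumption.
\begin{enumerate}
\item[(i)] If $F(t)\sim at^\alpha$ at zero, with $a,\alpha>0$, then uniformly in $x\neq0$,
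\[
\mu_d(x)\sim\sup_{\lambda\in\R^d}\frac{\lambda\cdot x}{\big(2a\Gamma(1+\alpha)\sum_i\cosh\lambda_i\big)^{1/\alpha}},
\qquad\text{and}\qquad
\mu_d(e_1)\sim\frac{\log d}{(2a\Gamma(1+\alpha)d)^{1/\alpha}} .
\]
\item[(ii)] Under \eqref{eq:AThyp}, $2ad\,\mu_d(e_1)=\log d-\log\log d+O(1)$. If moreover $F(t)/t=a+(b+o(1))/|\log t|$, the $O(1)$ term converges to $\log2-1-b/a$.
\item[(iii)] For Exponential$(1)$ weights, $2d\,\mu_d(e_1)=W(2d/e)\,(1+O(1/d))$, where $W$ is the Lambert function.
\end{enumerate}
\end{corollary}

For $\alpha=1$, part (i) contains both \eqref{eq:AT} and Martinsson's diagonal limit, which equals $\sup_s s/(2a\cosh s)$. Part (ii) shows that \eqref{eq:AThyp} determines the second term of the expansion but not the third. We do not identify the coefficient of $d^{-2}$ in Theorem \ref{thm:main}.

\begin{remark}
The upper bounds in \cite{Dhar88,AT25} go through $\mu_d(e_1)\le\E\tilde s_{0,1}$, where $\tilde s_{0,1}$ is the time to reach $\{x_1=1\}$ from the origin inside $\{x_1=0\}$. This inequality cannot detect the term $-\log\log d$. For Exponential$(1)$ weights, a union bound gives $P(\tilde s_{0,1}\le t)\le e^{2dt}/(2d)$, so $2d\,\E\tilde s_{0,1}\ge\log(2d)-1$.
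\end{remark}

\begin{remark}
Some regularity at zero is needed even for $\mu_d\sim\nu_d$. Take $d_k\uparrow\infty$ and $p_k\downarrow0$ with $1/(2d_k-1)<p_k<p_c(\Z^{d_k})$, and let $F=p_k$ on $[t_k,t_{k-1})$, where $t_k\downarrow 0$. Comparison with subcritical Bernoulli weights gives $\mu_{d_k}(e_1)\ge c_kt_{k-1}$, while $\phi(\theta)\ge p_ke^{-\theta t_k}$ gives $\nu_{d_k}(e_1)\le C_kt_k$. Here $c_k,C_k>0$ depend only on $d_k$ and $p_k$. The ratio is therefore unbounded if $t_k$ decreases fast enough.
\end{remark}

We now outline the proof and the plan of the paper. In Section \ref{sec:walk} we rewrite sums over paths as expectations for a tilted non-backtracking walk. This walk closes a square at rate $d^{-2}$, which gives the lower bound. In Section \ref{sec:short} we show that the rate at which it can be overtaken by another path is also $O(d^{-2})$. Hence, over about $Kd^2$ steps, the lattice behaves like a tree at a cost $e^{-CK}$ in probability. In Section \ref{sec:slab} we recover this cost by starting from $e^{C'K}$ points, which can be reached in only $O(K)$ steps. The relative loss is thus $O(d^{-2})$. Section \ref{sec:proofs} iterates the construction and concludes by duality.

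Several ingredients are borrowed. The change of measure and the second moment method below a barrier are standard for branching random walks; see \cite{Shi15}. Counting only paths that are never overtaken is close to Martinsson's use of uncontested particles on the hypercube \cite{Mar16}. Raising a probability by trying many starting points goes back to \cite{Kes86} and is also used in \cite{AT25}. The treatment of heavy tails adapts the regularized passage times of \cite{CD81,CT16}.

Throughout, $c$ and $C$ are positive constants that depend only on $F$ and may change from line to line, and $d$ is large in terms of $F$. We write $|y|$ for the $\ell^1$ norm, $\ell(y)=y_1+\dots+y_d$ for the \emph{level} of $y$, and
\[
L=\log d,\qquad R=\lceil L^{12}\rceil,\qquad K=\lfloor d^{1/4}\rfloor,\qquad J=\lfloor d^{3/2}\rfloor .
\]

\section{A tilted walk and the lower bound}\label{sec:walk}

We first record what \eqref{eq:H} says about tilted weights.

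\begin{lemma}\label{lem:F}
Let $\beta_1=\log_A2$ and $\beta_2=\log_AB$. For all large $\theta$ we have $c\theta^{-\beta_2}\le\phi(\theta)\le C\theta^{-\beta_1}$ and
\begin{equation}\label{eq:F}
F(u/\theta)\le C(1+u)^{\beta_2}\phi(\theta)\ \ (u\ge0),\qquad
F(u/\theta)\ge cu^{\beta_1}\phi(\theta)\ \ (1\le u\le\theta\epsilon_0).
\end{equation}
If $\hat\tau$ has law $e^{-\theta t}dF(t)/\phi(\theta)$, then
\begin{equation}\label{eq:tilt}
\E e^{\theta\hat\tau/2}\le C,\qquad c\le\kappa(\theta)=\E[\theta\hat\tau]\le C,\qquad\Var(\theta\hat\tau)\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le\epsilon_0$ and $u\ge1$. Iterating \eqref{eq:H} gives $F(ut)\le Cu^{\beta_2}F(t)$, and also $F(ut)\ge cu^{\beta_1}F(t)$ when $ut\le\epsilon_0$. Since $\phi(\theta)=\int_0^\infty e^{-u}F(u/\theta)\,du$, we get $\phi(\theta)\asymp F(1/\theta)$. This yields the bounds on $\phi$, the estimates \eqref{eq:F}, and $\E e^{\theta\hat\tau/2}=\phi(\theta/2)/\phi(\theta)\le C$. By \eqref{eq:H}, $\theta\hat\tau$ falls in each of $[0,1]$ and $(A,A^2]$ with probability at least $c$, which gives the two lower bounds in \eqref{eq:tilt}.
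\end{proof}

Call $\lambda\ne0$ \emph{critical} if $s\mapsto s/\Theta(s\lambda)$, $s>0$, is maximal at $s=1$. The function $\Theta$ is smooth and, by Lemma \ref{lem:F}, grows exponentially. So every ray from the origin contains a critical vector, and for $x\neq0$ the supremum in \eqref{eq:nu} is attained at a critical vector.

Until the end of Section \ref{sec:slab} we fix a critical $\lambda$; all estimates are uniform in this choice. By symmetry we may assume $\lambda_1\ge\dots\ge\lambda_d\ge0$. Write $\theta=\Theta(\lambda)$, $\phi=\phi(\theta)$ and $\kappa=\kappa(\theta)$. For a step $\zeta\in\{\pm e_1,\dots,\pm e_d\}$ put $w(\zeta)=\phi e^{\lambda\cdot\zeta}$, so that $w(\zeta)w(-\zeta)=\phi^2$. Equation \eqref{eq:Theta} and its derivative along the ray read
\begin{equation}\label{eq:crit}
\sum_\zeta w(\zeta)=1+(2d-1)\phi^2,\qquad
\sum_\zeta(\lambda\cdot\zeta)w(\zeta)=\kappa\big(1-(2d-1)\phi^2\big).
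\end{equation}

\begin{lemma}\label{lem:par}
We have $c/d\le\phi<1/(2d-1)$, $d^c\le\theta\le d^C$, $\lambda_1\le2L$, $\sum_\zeta|\lambda\cdot\zeta|w(\zeta)\le C$ and $\max_\zeta w(\zeta)\le C/L$.
\end{lemma}

\begin{proof}
By \eqref{eq:crit} and \eqref{eq:tilt}, $2\phi\sum_i\cosh\lambda_i\ge1$ and $2\phi\sum_i\lambda_i\sinh\lambda_i\le C_1$ for a constant $C_1$. Choose $C_2$ with $u\sinh u\ge2C_1\cosh u-C_2$ for all $u$. Then $C_1\ge2C_1-2d\phi C_2$, so $\phi\ge c/d$. Lemma \ref{lem:F} now bounds $\theta$, and $w(e_1)\le2$ bounds $\lambda_1$. The fourth claim follows from $u\cosh u\le u\sinh u+1$. Finally, $w(\zeta)\ge d^{-1/2}$ implies $\lambda\cdot\zeta\ge L/2$, and then $w(\zeta)\le C/L$ by the fourth claim.
\end{proof}

Define
\[
h(\zeta)=\frac{1-w(-\zeta)}{1-\phi^2},\qquad \pi(\zeta)=w(\zeta)h(\zeta)=\frac{w(\zeta)-\phi^2}{1-\phi^2}.
\]
By \eqref{eq:crit}, $\pi$ is a probability vector, and $h(\zeta)=1-\pi(-\zeta)\in[1/2,1]$. Let $(\xi_k)$ be the Markov chain with transition matrix
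\[
\mathsf P(\zeta,\zeta')=\mathbf 1_{\{\zeta'\ne-\zeta\}}\,\pi(\zeta')/h(\zeta).
\]
We start it from an extra state $\xi_0=*$, with $h(*)=1$ and $\mathsf P(*,\cdot)=\pi$. Let $(\hat\tau_k)$ be independent copies of $\hat\tau$, independent of the chain. Denote the joint law by $Q$ and the natural filtration by $(\cF_k)$, and set
\[
X_j=\sum_{k=1}^j\xi_k,\qquad t_j=\sum_{k=1}^j\hat\tau_k,\qquad V_j=\lambda\cdot X_j-\theta t_j .
\]
If $\xi_i,\zeta_1,\dots,\zeta_n$ contains no reversal, then
\begin{equation}\label{eq:path}
Q(\xi_{i+1}=\zeta_1,\dots,\xi_{i+n}=\zeta_n\mid\cF_i)=\frac{h(\zeta_n)}{h(\xi_i)}\prod_{k=1}^nw(\zeta_k).
\end{equation}

We use the same letters for a lattice path $\gamma$, with $X_j=\gamma_j-\gamma_0$ and $t_j=T(\gamma[0,j])$. Let $\mathcal S_n$ be the set of self-avoiding paths from $0$ with $n$ edges. For any function $g\ge0$ of a path and the weights along it, \eqref{eq:path} gives
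\begin{equation}\label{eq:m21}
\E\sum_{\gamma\in\mathcal S_n}g(\gamma)=\E_Q\big[h(\xi_n)^{-1}e^{-V_n}g\,;\ (X_0,\dots,X_n)\in\mathcal S_n\big].
\end{equation}
In particular,
\begin{equation}\label{eq:first}
\sum_{\gamma\in\mathcal S_n}P(V_n(\gamma)\ge-u)\le2e^u .
\end{equation}

\begin{proposition}\label{prop:lower}
For all $x\in\R^d$, $\mu_d(x)\ge(1+cd^{-2})\nu_d(x)$.
\end{proposition}

\begin{proof}
By homogeneity and continuity we may take $x\in\Z^d\setminus\{0\}$. Let $\lambda$ attain \eqref{eq:nu}. By \eqref{eq:path}, given $\cF_i$, the next four steps have the form $\zeta,\zeta',-\zeta,-\zeta'$ with probability at least $\frac12(2d-1)(2d-2)\phi^4\ge cd^{-2}$. Hence
\[
\sum_{\gamma\in\mathcal S_n}\phi^ne^{\lambda\cdot\gamma_n}\le2(1-cd^{-2})^{\lfloor n/4\rfloor}.
\]
Let $\theta'=(1-c'd^{-2})\theta$. By \eqref{eq:tilt}, $\phi(\theta')\le\phi\exp(Cc'd^{-2})$. So for a small constant $c'$ the sum $\Sigma=\sum_n\sum_{\gamma\in\mathcal S_n}\phi(\theta')^ne^{\lambda\cdot\gamma_n}$ is finite. Markov's inequality gives $P(T(0,kx)<kt)\le\Sigma e^{k(\theta't-\lambda\cdot x)}$, and therefore $\mu_d(x)\ge\lambda\cdot x/\theta'$.
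\end{proof}

The upper bound requires some control of the fluctuations of the walk. Say that a time $i$ is \emph{regular} if
\[
|V_{i+j}-V_i|\le L^3\sqrt j\ \ (1\le j\le J)\qquad\text{and}\qquad \ell(X_{i+j}-X_i)\ge j/L^2\ \ (R\le j\le J).
\]

\begin{lemma}\label{lem:fluct}
\begin{enumerate}
\item[(i)] For every $i$, $Q(i\text{ is not regular}\mid\cF_i)\le d^{-3}$. Also, $Q(\lambda\cdot X_n<\kappa n/2)\le e^{-cn/L^2}$ for $n\ge d$.
\item[(ii)] There are an absolute constant $p_0>0$ and a number $\sigma$, with $c\le\sigma^2\le CL$, such that for all $i\geq 0$, $m\ge d$ and $|s|\le7$,
\[
Q\Big(\max_{j\le m}\Big|\frac{V_{i+j}-V_i}{\sigma\sqrt m}-\frac{sj}m\Big|\le\frac12\ \Big|\ \cF_i\Big)\ge p_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The stationary law $\varpi$ of the chain is proportional to $\pi h$, and hence to $w(\zeta)-2\phi^2+\phi^2w(-\zeta)$. By \eqref{eq:crit} the last expression sums to $(1-\phi^2)(1-(2d-1)\phi^2)$. Thus
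\[
\varpi(e_k)-\varpi(-e_k)=\frac{w(e_k)-w(-e_k)}{1-(2d-1)\phi^2}\ge0 .
\]
So $\lambda\cdot\xi$ has stationary mean $\kappa$, and $\ell(\xi)$ has stationary mean at least $\kappa/\lambda_1\ge c/L$.

Any two rows of $\mathsf P$ are within total variation distance $2\max\pi\le1/2$. For a function $f$ of the step, $g=\sum_{k\ge1}(\mathsf P^kf-\varpi f)$ therefore satisfies $\|g\|_\infty\le4\|\mathsf Pf\|_\infty$, and
\begin{equation}\label{eq:mart}
\sum_{k=1}^j\big(f(\xi_k)-\varpi f\big)+g(\xi_j)\quad\text{is a martingale.}
\end{equation}
For $f(\zeta)=\lambda\cdot\zeta$, Lemma \ref{lem:par} gives $\|g\|_\infty\le C$ and increments bounded by $CL$. For $f=\ell$, both are bounded by $C$. Apply Azuma's inequality to these two martingales, and Bernstein's inequality to $\theta t_j-\kappa j$, using \eqref{eq:tilt}. Each inequality in the definition of regularity then fails with conditional probability at most $Ce^{-cL^3}$. Azuma's inequality also gives the bound on $\lambda\cdot X_n$. This proves (i).

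For (ii), take $g$ associated with $f(\zeta)=\lambda\cdot\zeta$. Then $V_j+g(\xi_j)$ is a martingale whose increments have fourth moments at most $CL^4$. The conditional variance of the next increment is a function $v(\xi_j)$, with $c\le v\le CL$ by \eqref{eq:tilt} and Lemma \ref{lem:par}. Put $\sigma^2=\varpi v$. By \eqref{eq:mart} for $v$, a sum of $j$ consecutive conditional variances is within $CL\sqrt j$ of $j\sigma^2$ in mean square. So the hypotheses of the martingale invariance principle \cite[Theorem 7.1.4]{EK86} hold along any sequence with $d\to\infty$ and $m\ge d$, whatever the critical vectors and starting states. Along such a sequence, $(V_{i+\lfloor mu\rfloor}-V_i)/(\sigma\sqrt m)$, $0\le u\le 1$, converges in law to a standard Brownian motion $B_u$. Hence (ii) holds with $p_0=\frac12\min_{|s|\le7}P(\sup_{u\le1}|B_u-su|<1/2)$.
\end{proof}

\section{Shortcuts along the tilted walk}\label{sec:short}

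Let $q(y,t)$ be the probability that some self-avoiding path from $0$ to $y$ has passage time at most $t$; in particular $q(0,t)=1$. Define $q'(y,t)$ in the same way, using only paths with at least three edges. For $i<j$ set
\[
q_{ij}=\begin{cases}q(X_j-X_i,\,t_j-t_i),&j\ge i+2,\\ q'(X_j-X_i,\,t_j-t_i),&j=i+1.\end{cases}
\]
The goal of this section is to find long stretches of the walk on which $\sum q_{ij}$ is small.

We begin with long distances. Let $z=1/(2\sum_i\cosh\lambda_i)$, so that $\phi/2\le z<1/(2d)$. Let $G(y)$ be the expected number of visits to $y$ by the random walk from $0$ with i.i.d.\ steps of law $ze^{\lambda\cdot\zeta}$. Put
\[
\psi(j)=L^3\sqrt j\quad(0\le j\le J),\qquad\psi(j)=dL^{2/3}\quad(j>J).
\]

\begin{lemma}\label{lem:green}
For all $y$, $t$ and $k$,
\begin{equation}\label{eq:qG}
q(y,t)\le e^{\theta t-\lambda\cdot y}G(y),\qquad\sum_{y:\,\ell(y)=k}G(y)\le CL .
\end{equation}
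If $j\ge R$ and $|y|\ge j/L^2$, then
\begin{equation}\label{eq:far}
e^{\psi(j)}G(y)\le\exp\big(-c\min\{j/L^2,d\}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf A_n(x,y)$ be the number of non-backtracking paths of length $n$ from $x$ to $y$, and let $\mathsf A=\mathsf A_1$. Then $\mathsf A^2=\mathsf A_2+2d$, and $\mathsf A\mathsf A_n=\mathsf A_{n+1}+(2d-1)\mathsf A_{n-1}$ for $n\ge2$. Summing, and using $z=\phi/(1+(2d-1)\phi^2)$, we get the classical identity
\[
\sum_{n\ge0}\phi^n\mathsf A_n=\frac{1-\phi^2}{1+(2d-1)\phi^2}\sum_{n\ge0}z^n\mathsf A^n .
\]
Both series converge in operator norm. The $(0,y)$ entry of the last sum is $e^{-\lambda\cdot y}G(y)$, so Markov's inequality gives the first bound in \eqref{eq:qG}. The level of the i.i.d.\ walk is a $\pm1$ walk with drift $2z\sum_i\sinh\lambda_i\ge c/L$, which gives the second.

Next, $G(y)=\int_0^\infty P(Z_t=y)\,dt$, where $Z$ is the same walk run in continuous time at rate one. The coordinates of $Z_t$ are independent. Each is a difference of independent Poisson variables, one of which has mean at least $zt$. The largest atom of a Poisson law with mean $\rho$ is at most $(1+\rho)^{-c}$, so $P(Z_t=y)\le(1+zt)^{-cd}$. Use this for $t\ge|y|/6$. For $t\le|y|/6$, the probability of making at least $|y|$ jumps is at most $(e/6)^{|y|}$. As $z\ge c/d$, integration gives
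\[
G(y)\le C(1+|y|/d)^{-cd}.
\]
If $R\le j\le J$, this is at most $C\exp(-c\min\{j/L^2,d\})$, whereas $\psi(j)\le\min\{j/L^3,L^3d^{3/4}\}$. If $j>J$, it is at most $e^{-cdL}$. In both cases \eqref{eq:far} follows.
\end{proof}

The order $d^{-2}$ comes from short distances. Put $D_i=\sum_{j=i+1}^{i+J}q_{ij}$ if $i$ is regular, and $D_i=1$ otherwise.

\begin{lemma}\label{lem:local}
There is a constant $C_0$ such that $\E_Q[D_i\mid\cF_i]\le C_0d^{-2}$ for all $i$.
\end{lemma}

\begin{proof}
We take $i=0$ to lighten the notation; the estimates are uniform in the starting state. By Lemma \ref{lem:fluct}(i) we may work on the event that $0$ is regular. For $R\le j\le J$, Lemma \ref{lem:green} gives $q_{0j}\le e^{-cL^{10}}$, so these terms are negligible.

Let $j<R$, and write $y=X_j$, $t=t_j$ and $r=|y|$. Regularity gives $\theta t\le L^3\sqrt j+2Lj\le L^{14}$, so $F(t)\le d^{-9/10}$ by \eqref{eq:F}. The number of paths of length $n=r+2k$ from $0$ to $y$ is
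\[
\sum_{k_1+\dots+k_d=k}\frac{n!}{\prod_{l}k_l!\,(k_l+|y_l|)!}\le\frac{n!\,d^k}{k!}.
\]
A self-avoiding one has passage time at most $t$ with probability at most $F(t)^n$. As long as $n\le d^{1/4}$, the bound $n!\,d^kF(t)^n/k!$ at least halves when $k$ increases by one. For longer paths, use Lemma \ref{lem:F} to choose a constant $C_3$ with $\phi(C_3\theta)\le1/(4d)$. Their total contribution is at most $e^{C_3\theta t}\sum_{n>d^{1/4}}2^{-n}\le d^{-3}$. We conclude that
\begin{equation}\label{eq:near}
q_{0j}\le2\,r!\,F(t_j)^r+d^{-3}\quad(2\le j<R),\qquad q_{01}\le12\,dF(t_1)^3+d^{-3}.
\end{equation}

If $|X_j|\le j-2k$, then there are $k$ disjoint pairs of opposite steps among the first $j$. Since $\sum_\zeta w(\zeta)w(-\zeta)\le1/d$ and $\sum_\zeta w(\zeta)\le1+1/d$, \eqref{eq:path} gives
\begin{equation}\label{eq:cancel}
Q(|X_j|\le j-2k)\le4(j^2/d)^k\qquad(j<R).
\end{equation}
Now write $j=r+2k$ and distinguish three cases.
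\begin{itemize}
\item If $r\ge3$, then \eqref{eq:near} gives $q_{0j}\le d^{-5/2}$.
\item If $r\le2$ and $k\ge3-r$, then by \eqref{eq:near} and \eqref{eq:cancel} the contribution to $\E_Qq_{0j}$ is at most $Cd^{-9r/10}(R^2/d)^{3-r}\le d^{-5/2}$.
\item Otherwise $(r,k)$ is one of $(1,0)$, $(2,0)$, $(1,1)$, $(0,2)$, because $(0,1)$ would be a reversal. Here $j\le4$, and $\E_QF(t_j)^l\le Cd^{-l}$ for $l\le3$ by Lemma \ref{lem:F}. Steps and times are independent, so by \eqref{eq:near} and \eqref{eq:cancel} each of the four pairs contributes $O(d^{-2})$.
\end{itemize}
Summed over $j<R$, the first two cases contribute $o(d^{-2})$.
\end{proof}

Given integers $n$ and $\ell_0$, consider the following properties of a weighted path with $n$ steps.
\begin{enumerate}
\item[(G1)] It is self-avoiding, and all its weights are at most $\epsilon_0$.
\item[(G2)] $0\le\ell(X_j)\le\ell(X_n)=\ell_0$ for all $j$, and $\ell(X_j)\ge j/L^2$ for $j\ge R$.
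\item[(G3)] $V_j\ge-\psi(j)$ for all $j$, $V_n\ge-K$, and $\lambda\cdot X_n\ge\kappa n/2$.
\item[(G4)] $V_j\le K$ for all $j$.
\item[(G5)] $\prod_{0\le i<j\le n}(1-q_{ij})\ge e^{-2K}$.
\end{enumerate}

\begin{proposition}\label{prop:spine}
There are $n\in[cKd^2,Kd^2]$ and $\ell_0\geq1$ such that the first $n$ steps of the tilted walk satisfy \textup{(G1)--(G5)} with $Q$-probability at least $e^{-CK}$.
\end{proposition}

\begin{proof}
We steer $V$ through blocks of length $m=\lfloor\eta d^2\rfloor$, where $\eta=\min\{1,p_0^2/(32C_0)\}$. Put $H=\sigma\sqrt m\le Cd\sqrt L$. Let $f$ be the piecewise linear function with
\[
f(0)=0,\qquad f(1)=\dots=f(K-1)=-3,\qquad f(K)=f(K+1)=3 .
\]
Let $U_0=0$ and $U_k=\sum_{(k-1)m\le i<km}D_i$. Since $J\le m$, the variable $U_k$ is $\cF_{(k+1)m}$-measurable. By Lemma \ref{lem:local}, $\E_Q[U_k\mid\cF_{(k-1)m}]\le C_0\eta$. For $1\le k\le K+1$, let $E_k\in\cF_{km}$ be the event that
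\begin{enumerate}
\item[(a)] $|V_j/H-f(j/m)|$ is at most $1$ for $(k-1)m\le j\le km$, and at most $1/2$ for $j=km$;
\item[(b)] $U_{k-1}\le1/2$;
\item[(c)] $\E_Q[U_k\mid\cF_{km}]\le p_0/8$.
\end{enumerate}
Condition on $\cF_{(k-1)m}$ and suppose that $E_{k-1}$ holds, where $E_0$ is the sure event. Then (a) has probability at least $p_0$, by Lemma \ref{lem:fluct}(ii) with $s=f(k)-V_{(k-1)m}/H$. By Markov's inequality, each of (b) and (c) fails with probability at most $p_0/4$. Hence $E=\bigcap_kE_k$ has probability at least $(p_0/2)^{K+1}$.

Suppose that $E$ occurs, and consider times in $[0,Km]$. For $i<Km$ we have $D_i\le1/2$, so $i$ is regular. Splitting an interval into pieces with lengths in $[R,J]$, we obtain
\begin{equation}\label{eq:drift}
\ell(X_j-X_i)\ge(j-i)/L^2\qquad\text{whenever }j-i\ge R .
\end{equation}
Regularity also gives $\theta\hat\tau_j\le L^3+2L\le\theta\epsilon_0$. By (a), $|V_j-V_i|\le8H\le dL^{2/3}$, so $V_j-V_i\ge-\psi(j-i)$ for all $i<j$. For $j-i>J$, Lemma \ref{lem:green} now gives $q_{ij}\le e^{-cd}$. Together with (b), this shows that every $q_{ij}$ is at most $1/2$ and that $\sum q_{ij}\le K$. In particular the walk is self-avoiding, and $\prod(1-q_{ij})\ge e^{-2K}$.

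It remains to choose the two ends of the stretch. Let $i_0$ maximize $V$ on $[0,m]$, so that $0\le V_{i_0}\le H$. Let $j_0$ be the first later time with $V_{j_0}>V_{i_0}$. By (a), $(K-1)m<j_0\le Km$. Let $i_1$ and $j_1$ be times in $[i_0,j_0]$ at which $\ell(X)$ is minimal and maximal, respectively. By \eqref{eq:drift}, $i_1<i_0+R$ and $j_1>j_0-R$. By regularity, $V_{i_1}$, $V_{j_1}$ and $\max_{[i_0,j_0]}V$ are all within $2L^3\sqrt R\le K/2$ of $V_{i_0}$. Thus the stretch from $i_1$ to $j_1$ satisfies (G1)--(G5), except possibly the bound on $\lambda\cdot X_n$, with
\[
n=j_1-i_1\ge(K-3)m,\qquad\ell_0=\ell(X_{j_1}-X_{i_1}).
\]

The triple $(i_1,n,\ell_0)$ takes at most $d^7$ values. By \eqref{eq:path}, the law of a stretch starting at a fixed time is at most twice the law of an initial stretch. So for some fixed $n$ and $\ell_0$, the first $n$ steps have these properties with probability at least $\frac12d^{-7}(p_0/2)^{K+1}\ge e^{-CK}$. The bound on $\lambda\cdot X_n$ fails with probability at most $e^{-cn/L^2}$, by Lemma \ref{lem:fluct}(i), and this is negligible in comparison.
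\end{proof}

\section{Crossing a slab}\label{sec:slab}

We return to the lattice. Fix $n$ and $\ell_0$ as in Proposition \ref{prop:spine}. Call a lattice path with $n$ edges \emph{good} if it satisfies (G1)--(G3), and let $\mathcal A_s$ be the event that a good path starts at $s$. The probability $p=P(\mathcal A_s)$ does not depend on $s$.

\begin{lemma}\label{lem:one}
We have $p\ge e^{-CK}$.
\end{lemma}

\begin{proof}
A \emph{shortcut} of $\gamma\in\mathcal S_n$ is a self-avoiding path from some $\gamma_i$ to some $\gamma_j$, $i<j$, that shares no edge with $\gamma$ and has passage time at most $t_j-t_i$. Let $N$ be the number of good paths from $0$ that satisfy (G4) and have no shortcut.

Condition on the weights of $\gamma$. The absence of a shortcut from $\gamma_i$ to $\gamma_j$ is an increasing event in the other weights, and it has probability at least $1-q_{ij}$. By Harris' inequality, $\gamma$ has no shortcut with conditional probability at least $\prod(1-q_{ij})$. Then \eqref{eq:m21} and Proposition \ref{prop:spine} give
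\[
\E N\ge e^{-K}e^{-2K}\,Q\big(\text{(G1)--(G5) hold}\big)\ge e^{-CK}.
\]

If $\gamma$ has no shortcut, then $\gamma[0,j]$ is strictly faster than every other self-avoiding path from $0$ to $\gamma_j$. Indeed, cut such a path at its visits to $\gamma$. A piece from $\gamma_i$ to $\gamma_k$ takes time at least $|t_k-t_i|$, and strictly more unless it is an edge of $\gamma$.

Consequently, two distinct paths $\gamma,\gamma'$ counted by $N$ agree up to some time $i<n$ and have no further vertex in common. The part $\gamma'[i,n]$ shares no edge with $\gamma$, and $V$ changes along it by at least $-K-V_i(\gamma)\ge-2K$. Applying \eqref{eq:first} to $\gamma$ and to this part, we find
\[
\E N^2\le2e^K(1+2ne^{2K}).
\]
The lemma follows from $p\ge(\E N)^2/\E N^2$.
\end{proof}

For a constant $M$, call $S\subset\Z^d$ an \emph{$M$-set} if it consists of $\lceil e^{MK}\rceil$ points of the same level and $|\lambda\cdot(s-s')|\le1$ for all $s,s'\in S$.

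\begin{lemma}\label{lem:many}
There is $M=M(F)$ such that $P(\bigcup_{s\in S}\mathcal A_s)\ge1-e^{-K}$ for every $M$-set $S$.
\end{lemma}

\begin{proof}
Say that $s'$ \emph{intercepts} $\gamma$ if, for some $j\ge0$, there is a self-avoiding path from $s'$ to $\gamma_j$ that shares no edge with $\gamma$ and has passage time at most $t_j(\gamma)$.

If self-avoiding paths $\gamma$ from $s$ and $\gamma'$ from $s'$ meet, then $s'$ intercepts $\gamma$ or $s$ intercepts $\gamma'$. To see this, let $x$ be the first vertex of $\gamma$ on $\gamma'$, and let $x'$ be the first vertex of $\gamma'$ on $\gamma$. Write $t(\cdot)$ and $t'(\cdot)$ for arrival times along the two paths. If neither interception occurred, we would have $t(x)\le t(x')<t'(x')\le t'(x)<t(x)$.

The van den Berg--Kesten--Reimer inequality, in the form of \cite{AGH18}, states that two Borel events of independent real variables occur on disjoint sets of coordinates with probability at most the product of their probabilities. Thus, for $s\ne s'$,
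\[
P(\mathcal A_s\cap\mathcal A_{s'})\le p^2+\Delta(s,s')+\Delta(s',s),
\]
where $\Delta(s,s')$ is the expected number of good paths from $s$ that are intercepted by $s'$.

Condition on the weights of a path $\gamma$ from $s\in S$, and suppose it is good. By \eqref{eq:qG} and (G3), the expected number of points of $S$ that intercept $\gamma$ is at most
\[
\sum_{j=0}^n\ \sum_{s'\in S}e^{1+\psi(j)}G(\gamma_j-s').
\]
For $j\le KL^4$, the points $\gamma_j-s'$ have a common level, so by \eqref{eq:qG} the inner sum is at most $CL\exp(L^5\sqrt K)\le e^K$. For $j>KL^4$, (G2) gives $|\gamma_j-s'|\ge\ell(\gamma_j-s)\ge j/L^2$. By \eqref{eq:far} the inner sum is then at most $e|S|\exp(-cKL^2)\le1$. So the double sum is at most $e^{2K}$, and \eqref{eq:first} yields $\sum_{s'\neq s}\Delta(s,s')\le2e^{3K}$.

The variable $\sum_{s\in S}\mathbf 1_{\mathcal A_s}$ therefore has mean $|S|p$ and variance at most $5|S|e^{3K}$. By Chebyshev's inequality it vanishes with probability at most $5e^{3K}/(|S|p^2)$. By Lemma \ref{lem:one}, this is at most $e^{-K}$ if $M$ is a large enough constant.
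\end{proof}

We now reach an $M$-set from the origin and obtain the main estimate of this section.

\begin{proposition}\label{prop:block}
There are an integer $\ell_*\ge1$, an event $\mathcal E$ and a random point $Y\in\Z^d$ with the following properties. Both $\mathcal E$ and $Y$ are determined by the weights of the edges inside $\{0\le\ell\le\ell_*\}$. We have $P(\mathcal E^c)\le e^{-d^c}$, and always $\ell(Y)=\ell_*$, $|Y|\le d^3$ and $\lambda\cdot Y\ge0$. On $\mathcal E$ we have $\lambda\cdot Y\ge cKd^2$, and there is a path $\gamma$ from $0$ to $Y$, with all weights at most $\epsilon_0$, such that
\[
\theta T(\gamma)\le\lambda\cdot Y+CK .
\]
\end{proposition}

\begin{proof}
Take $M$ from Lemma \ref{lem:many} and let $k_0=\lceil MK\rceil+K$. Let $S_1$ be the set of those $e_i$ whose edge to the origin satisfies $\theta\tau\le\min\{K,\theta\epsilon_0\}$. By \eqref{eq:F} and Lemma \ref{lem:par}, $|S_1|$ is binomial with mean at least $d^c$. After decreasing $c$, we have $|S_1|\ge d^c$ with probability at least $1-e^{-d^c}$.

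By \eqref{eq:F} there is a constant $u_0$ such that $\rho=F(u_0/\theta)\in[100/d,C/d]$. For $1\le k<k_0$, let $S_{k+1}$ consist of the points $s+e_i$, with $s\in S_k$, for which the edge from $s$ to $s+e_i$ satisfies $\theta\tau\le u_0$. A point of level $k+1$ with non-negative coordinates has some number $r\le k_0$ of neighbors in $S_k$. Given $S_1,\dots,S_k$, it belongs to $S_{k+1}$ with probability $1-(1-\rho)^r\ge r\rho/2$, independently of the other points. So $|S_{k+1}|$ has conditional mean at least $50|S_k|$. By Chernoff's bound, $|S_{k+1}|\ge3|S_k|$ with conditional probability at least $1-e^{-|S_k|}$.

Hence $|S_{k_0}|\ge3^{k_0-1}$ with probability at least $1-e^{-d^c}$. Since $0\le\lambda\cdot s\le2Lk_0$ on $S_{k_0}$, the pigeonhole principle then provides an $M$-set $S\subset S_{k_0}$, which we choose by a fixed rule. Each $s\in S$ is joined to $0$ by a path with weights at most $\epsilon_0$ and with $\theta T\le CK$.

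Every edge joins two consecutive levels. The set $S$ depends on edges inside $\{0\le\ell\le k_0\}$, while by (G2) the events $\mathcal A_s$, $s\in S$, depend on edges inside $\{k_0\le\ell\le k_0+\ell_0\}$. These two sets of edges are disjoint, so Lemma \ref{lem:many} applies conditionally on $S$. Let $\mathcal E$ be the event that $S$ exists and a good path starts from it. Put $\ell_*=k_0+\ell_0$. On $\mathcal E$, let $Y$ be the endpoint of such a path, chosen by a fixed rule; otherwise let $Y=\ell_*e_1$. The stated bounds follow from (G1), (G3) and $\lambda\cdot s\ge0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:axis}}\label{sec:proofs}

We iterate Proposition \ref{prop:block}. Since no moment is assumed, the rare failures have to be bypassed, and we do so along an independent percolation. We use two facts about supercritical bond percolation in a fixed dimension, both stated in \cite[Section 1.3]{CT16}. First, the distance from a given vertex to the infinite cluster has an exponential tail. Second, the chemical distance $D$ satisfies the Antal--Pisztora bound \cite{AP96}: $P(k\le D(x,y)<\infty)\le Ce^{-ck}$ for $k\ge C|x-y|$.

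\begin{proposition}\label{prop:upper}
For every critical $\lambda$ there is $v\in\R^d\setminus\{0\}$ such that
\[
\Theta(\lambda)\mu_d(v)\le(1+Cd^{-2})\,\lambda\cdot v .
\]
\end{proposition}

\begin{proof}
By symmetry we may use the notation of the previous sections. Note that $F(\epsilon_0)\le1/2$ by \eqref{eq:H}. Let $(\tau'_e)$ and $(\tau''_e)$ be independent i.i.d.\ families, the first with law $F$ and the second with law $F$ conditioned on $(\epsilon_0,\infty)$. Set $\tau_e=\tau'_e$ if $\tau'_e\le\epsilon_0$, and $\tau_e=\tau''_e$ otherwise. The $\tau_e$ are then i.i.d.\ with law $F$. Fix $M_0$ with $P(\tau''_e\le M_0)\ge3/4$, and call $e$ \emph{open} if $\tau''_e\le M_0$. Open edges have $\tau_e\le M_0$, so $T\le M_0D$, where $D$ is the distance in the open subgraph.

For $y\in\Z^d$ and $k\le d/2$, let $y^{(k)}$ be the point closest to $y$ in the infinite open cluster of the plane $y+\Z e_{2k-1}+\Z e_{2k}$. Ties are broken in a translation invariant way. Put $\tilde y=y$ if $y^{(k)}=y$ for some $k$, and $\tilde y=y^{(1)}$ otherwise. The planes share no edge, so $P(\tilde y\ne y)\le e^{-cd}$.

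If $x$ and $y$ are neighbors, then $x^{(j)}$ and $y^{(k)}$ lie in the unique infinite open cluster of a five-dimensional coordinate sublattice through $x$. The two facts above, in dimensions two and five, and a union bound over the positions of $x^{(j)}$ and $y^{(k)}$, show that $\E D(x^{(j)},y^{(k)})^2\le C$. This constant does not depend on $d$. Summing over $j$ and $k$ and using the triangle inequality, we get
\begin{equation}\label{eq:chem}
\big(\E D(\tilde x,\tilde y)^2\big)^{1/2}\le Cd\,|x-y|\qquad\text{for all }x,y\in\Z^d .
\end{equation}

Set $y_0=0$, and obtain $y_{k+1}$ by applying Proposition \ref{prop:block} to the weights $\tau'$, translated to $y_k$. Successive steps use disjoint sets of edges. So the increments $y_{k+1}-y_k$ are independent copies of $Y$, and they are independent of $\tau''$. Let $v=\E Y$, so that $\lambda\cdot v\ge cKd^2$.

Outside an event of probability $e^{-d^c}$, the copy of $\mathcal E$ at $y_k$ occurs, $\tilde y_k=y_k$ and $\tilde y_{k+1}=y_{k+1}$. In that case $\tau=\tau'$ along the path given by Proposition \ref{prop:block}. On the exceptional event we use $T\le M_0D$, \eqref{eq:chem} and the Cauchy--Schwarz inequality. Since $\theta\le d^C$, this gives
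\[
\theta\,\E T(\tilde y_k,\tilde y_{k+1})\le\lambda\cdot v+CK+C\theta d^4e^{-d^c/2}\le(1+Cd^{-2})\,\lambda\cdot v .
\]

Let $v'\in\mathbb Q^d$, and let $k\to\infty$ along integers for which $x_k=kv'\in\Z^d$. By the triangle inequality and \eqref{eq:chem},
\[
\theta\,\E T(\tilde0,\tilde x_k)\le k(1+Cd^{-2})\,\lambda\cdot v+C\theta d\,\E|y_k-x_k| ,
\]
and $\E|y_k-x_k|/k\to|v-v'|$. The variable $T(x,\tilde x)$ is finite and its law does not depend on $x$. Hence $T(\tilde0,\tilde x_k)/k\to\mu_d(v')$ in probability. Apply Fatou's lemma and then let $v'\to v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Proposition \ref{prop:lower}; in particular $\mu_d$ is a norm. Given $x\ne0$, choose $u\in\R^d$ with $u\cdot x=\mu_d(x)$ and $u\cdot y\le\mu_d(y)$ for all $y$. Choose $s>0$ such that $\lambda=su$ is critical, and take $v$ from Proposition \ref{prop:upper}. Since $\lambda\cdot v\le s\mu_d(v)$, we get $\Theta(\lambda)\le(1+Cd^{-2})s$. Therefore
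\[
\mu_d(x)=\frac{\lambda\cdot x}s\le(1+Cd^{-2})\frac{\lambda\cdot x}{\Theta(\lambda)}\le(1+Cd^{-2})\,\nu_d(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
The function $\Theta$ is increasing in each $|\lambda_i|$. So for $x=e_1$, the supremum in \eqref{eq:nu} is attained at a critical vector $se_1$ with $s>0$. With $\theta=\Theta(se_1)$, \eqref{eq:crit} gives
\[
1/\phi=2d+e^s+O(1),\qquad2\phi s\sinh s=\kappa\,(1+O(1/d)).
\]
As $\phi\asymp1/d$ and $\kappa\asymp1$, it follows that $s\sim L$ and $e^s\sim2d\kappa/L$. Thus $s=L-\log L+\log(2\kappa)+o(1)$, and
\[
\int_{\theta_d}^\theta\kappa(u)\frac{du}u=\log\frac{\phi(\theta_d)}{\phi(\theta)}=(1+o(1))\frac\kappa L .
\]
By \eqref{eq:tilt}, $\log(\theta/\theta_d)=O(1/L)$. Also $u\kappa'(u)=\kappa(u)-\Var(u\hat\tau)$ is bounded, where $\hat\tau$ is tilted at $u$. So $\kappa(u)=\kappa(\theta_d)+o(1)$ on $[\theta_d,\theta]$, and $\log(\theta/\theta_d)\sim1/L$. We conclude that $\theta_d\nu_d(e_1)=s\theta_d/\theta=s-1+o(1)$, and Theorem \ref{thm:main} completes the proof.
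\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the formulas
\[
\phi(\theta)=\int_0^\infty e^{-u}F(u/\theta)\,du,\qquad-\theta\phi'(\theta)=\int_0^\infty(u-1)e^{-u}F(u/\theta)\,du .
\]
In case (i), dominated convergence gives $\phi(\theta)\sim a\Gamma(1+\alpha)\theta^{-\alpha}$ and $\kappa(\theta)\to\alpha$. By \eqref{eq:Theta}, $\Theta(\lambda)^\alpha\sim2a\Gamma(1+\alpha)\sum_i\cosh\lambda_i$ uniformly in $\lambda$. The claims follow from Theorems \ref{thm:main} and \ref{thm:axis}.

In case (ii), splitting the first integral at $u=\sqrt\theta$ gives $\theta\phi(\theta)=a+O(1/\log\theta)$, so $\theta_d=2ad(1+O(1/L))$. Under the stronger hypothesis it gives $\theta_d=2d(a+(b+o(1))/L)$. Since $\kappa(\theta_d)\to1$, both claims follow from Theorem \ref{thm:axis}.

In case (iii), $\phi(\theta)=1/(1+\theta)$, so $\Theta(se_1)=2d+e^s+O(1)$ uniformly in $s\ge0$. Finally, $\max_{s\geq0}s/(2d+e^s)=W(2d/e)/(2d)$.
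\end{proof}

\begin{thebibliography}{99}
\bibitem{AP96} P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996), 1036--1048.
\bibitem{AGH18} R. Arratia, S. Garibaldi and A. W. Hales, The van den Berg--Kesten--Reimer operator and inequality for infinite spaces, \emph{Bernoulli} 24 (2018), 433--448.
\bibitem{AT16} A. Auffinger and S. Tang, On the time constant of high dimensional first passage percolation, \emph{Electron. J. Probab.} 21 (2016), no. 24.
\bibitem{AT25} A. Auffinger and S. Tang, On the time constant of high dimensional first passage percolation, revisited, arXiv:2501.11589.
\bibitem{CT16} R. Cerf and M. Th\'eret, Weak shape theorem in first passage percolation with infinite passage times, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1351--1381; arXiv:1404.4539.
\bibitem{CEG11} O. Couronn\'e, N. Enriquez and L. Gerin, Construction of a short path in high-dimensional first passage percolation, \emph{Electron. Commun. Probab.} 16 (2011), 22--28.
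\bibitem{CD81} J. T. Cox and R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions, \emph{Ann. Probab.} 9 (1981), 583--603.
\bibitem{Dhar86} D. Dhar, Asymptotic shape of Eden clusters, in \emph{On Growth and Form}, Martinus Nijhoff, 1986, 288--292.
\bibitem{Dhar88} D. Dhar, First passage percolation in many dimensions, \emph{Phys. Lett. A} 130 (1988), 308--310.
\bibitem{EK86} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Kes86} H. Kesten, Aspects of first passage percolation, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 125--264.
\bibitem{Mar16} A. Martinsson, Unoriented first-passage percolation on the $n$-cube, \emph{Ann. Appl. Probab.} 26 (2016), 2597--2625.
\bibitem{Mar18} A. Martinsson, First-passage percolation on Cartesian power graphs, \emph{Ann. Probab.} 46 (2018), 1004--1041.
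\bibitem{Shi15} Z. Shi, \emph{Branching Random Walks}, Lecture Notes in Math. 2151, Springer, 2015.
\end{thebibliography}

\end{document}
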